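\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\out}{\operatorname{out}}

\begin{document}
\title[Random families of permutations and perfect matchings]{The complete intersection theorem for random families of permutations and perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest $t$-intersecting subfamilies of a random family of permutations of $[n]$, or of perfect matchings of $K_{2n}$, for all $t$. Let $U$ be the size of the largest Frankl family, and keep each object with probability $p$. If $pU\ge Kt\ln n$, then with high probability every largest $t$-intersecting subfamily lies in a Frankl family and has size close to $pU$. The order $t\ln n$ is best possible for the second conclusion. For fixed $t$ we find the sharp threshold for the Erd\H{o}s--Ko--Rado property. For example, about $1.397\,n\ln n$ random permutations are needed when $t=1$, where the previous bound was exponential in $n$. The proofs are elementary, and the case $p=1$ gives a short new proof of the recent complete intersection theorem for large symmetric groups when $n-t\ge4$.
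\end{abstract}
\maketitle

\section{Introduction}

A family of sets is \emph{$t$-intersecting} if any two of its members have at least $t$ common elements. Erd\H{o}s, Ko and Rado~\cite{EKR} proved that, on a large ground set, the largest $t$-intersecting family of $k$-sets consists of all $k$-sets containing $t$ given points. Ahlswede and Khachatrian~\cite{AK} solved the problem for all parameters in their complete intersection theorem.

We study this problem for permutations and perfect matchings. A permutation of $[n]$ is a perfect matching of $K_{n,n}$, so the two cases can be treated together. Throughout, $\Omega$ is the set of perfect matchings of $K_{n,n}$ or of $K_{2n}$. For a matching $C$ with $t+2r$ edges, the \emph{Frankl family}
\[
\cF(C)=\{\sigma\in\Omega:\ |\sigma\cap C|\ge t+r\}
\]
is $t$-intersecting. We call $r$ its \emph{index}. A Frankl family of index $0$ is a \emph{$t$-star}. Let $U=U(n,t)$ be the largest size of a Frankl family.

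For permutations the problem goes back to Deza and Frankl~\cite{DF}, who treated $t=1$ and the case of fixed $n-t$. Ellis, Friedgut and Pilpel~\cite{EFP} settled the case of fixed $t$, and conjectured that a Frankl family is always largest. After work of Kupavskii and Zakharov~\cite{KZ}, Keller, Lifshitz, Minzer and Sheinfeld~\cite{KLMS}, Kupavskii~\cite{Kup} and Saengrungkongka~\cite{Sae}, the conjecture was recently proved for large $n$.

\begin{theorem}[Keller, Kupavskii, Lifshitz and Sheinfeld~\cite{KKLS}]\label{thm:KKLS}
There is $n_0$ such that, for $n>n_0$ and $1\le t\le n$, every $t$-intersecting family of permutations of $[n]$ has size at most $U$.
\end{theorem}

For perfect matchings of $K_{2n}$, see Godsil and Meagher~\cite{GM} for $t=1$ and Lindzey~\cite{Lin} for fixed $t$.

These results describe maximum independent sets in the graph that joins two members of $\Omega$ when they share fewer than $t$ edges. One can test their robustness by deleting edges or vertices of this graph at random. Edge deletion was studied for Kneser graphs in~\cite{BNR,BKL}. Gunderson, Meagher, Morris, Pantangi and Shirazi~\cite{GMMPS} found its sharp threshold for permutations and perfect matchings when $t=1$.

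Vertex deletion was introduced for sets by Balogh, Bohman and Mubayi~\cite{BBM}; see also~\cite{GHO,HK}. Let $\Omega_p$ contain each member of $\Omega$ independently with probability $p$. Balogh, Das, Delcourt, Liu and Sharifzadeh~\cite{BDDLS} transferred the theorem of~\cite{EFP} to $\Omega_p$ for fixed $t$, provided that $p\,(n-t)!$ is at least of order $n4^n\ln n$. As far as we know, this is the best previous result for permutations.

Our first theorem covers every $t$. Write $\alpha_t(\Omega_p)$ for the largest size of a $t$-intersecting subfamily of $\Omega_p$. The parameters $t$ and $p$ may depend on $n$, and ``with high probability'' refers to $n\to\infty$.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that for every $\varepsilon>0$ there is $K$ with the following property. If $1\le t\le n$ and $pU\ge Kt\ln n$, then with high probability
\begin{enumerate}
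\item every $t$-intersecting subfamily of $\Omega_p$ with at least $(1-c)pU$ members is contained in a Frankl family of size at least $U/2$;
\item $(1-\varepsilon)pU\le\alpha_t(\Omega_p)\le(1+\varepsilon)pU$.
\end{enumerate}
\end{theorem}

The order $t\ln n$ is best possible for (2); see Proposition~\ref{prop:opt}. When $n-t\ge4$ we may take $p=1$, which gives Theorem~\ref{thm:KKLS} in that range and the same statement for perfect matchings. We do not use Theorem~\ref{thm:KKLS} or any other intersection theorem, and we do not optimize $c$.

For fixed $t$ we locate the threshold exactly. Say that $\Omega_p$ is \emph{$t$-EKR} if each of its largest $t$-intersecting subfamilies is contained in a $t$-star. Put
\[
\gamma=\begin{cases}-\ln(1-e^{-1})&\text{for permutations,}\\ -\ln(1-e^{-1/2})&\text{for perfect matchings of $K_{2n}$.}\end{cases}
\]

\begin{theorem}\label{thm:sharp}
Fix $t\ge1$ and $\varepsilon>0$. Let $z\in(0,1)$ satisfy $z-1-\ln z=\gamma t$, and put
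\[
p_c=\frac{2z}{\gamma}\cdot\frac{\ln n}{U}.
\]
Then, as $n\to\infty$,
\[
\PP[\Omega_p\text{ is $t$-EKR}]\to\begin{cases}1&\text{if }p\ge(1+\varepsilon)p_c,\\0&\text{if }p\le(1-\varepsilon)p_c\text{ and }p|\Omega|\to\infty.\end{cases}
\]
\end{theorem}

For $t=1$ the critical sample size $p_c|\Omega|$ is about $1.397\,n\ln n$ for permutations and $0.737\,n\ln n$ for perfect matchings. Under edge deletion, the obstruction is a star with one extra vertex~\cite{GMMPS}. Here it is a family of about $(2/\gamma)\ln n$ matchings whose pairs acquire their $t$-th common edge by chance. We do not determine the sharp threshold when $t$ grows.

Both theorems follow from a structural result. For $\cI\subset\Omega$, let $\out(\cI)$ be the minimum of $|\cI\setminus\cF|$ over all Frankl families $\cF$.

\begin{theorem}\label{thm:structure}
\leavevmode
\begin{enumerate}
\item There are absolute constants $K_1,K_2$ such that the following holds for $n-t\ge n^{0.4995}$ and every $p$. With high probability, every $t$-intersecting $\cI\subset\Omega_p$ with $|\cI|\ge K_1\ln n$ satisfies
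\[
\out(\cI)\le K_2\,(t+pU/\ln n).
\]
For fixed $t$, we may take $K_1$ to be any constant greater than $2/\gamma$, with $K_2$ depending on $K_1$.
\item Let $\delta>0$ be fixed, $3\le n-t\le n^{0.4995}$ and $pU\ge n\ln n$. With high probability, every $t$-intersecting $\cI\subset\Omega_p$ with $|\cI|\ge pU/2$ satisfies $\out(\cI)\le\delta|\cI|$.
\end{enumerate}
\end{theorem}

To prove this we describe each member of $\cI$ by how it differs from the set $C$ of popular edges. Members that differ more are more numerous, but they must then share edges outside $C$ or omit the same edges of $C$. We show that these coincidences cost more than they gain.

Some of the ingredients are familiar. Averaging the intersection condition over pairs is the double count behind the Johnson bound. Deducing a random theorem from a count of intersecting families follows~\cite{BDDLS}. Lemma~\ref{lem:poisson} is a standard switching argument.

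\section{Notation, background, and preliminary results}

Let $H_s$ be $K_{s,s}$ for permutations and $K_{2s}$ for perfect matchings, and put $a=1$ and $a=2$ respectively. The degree of $H_s$ is $b_s=a(s-1)+1\in[s,2s]$, and $H_s$ has $u_s=b_1\cdots b_s$ perfect matchings. We write
\[
m=n-t,\qquad k_*=\lfloor m/2\rfloor,\qquad L=\ln n,\qquad \mu=pU,\qquad x_+=\max(x,0).
\]
We assume that $n$ is large and that $m\ge3$. For $m\le2$ we have $U\le3$, and Theorem~\ref{thm:main} is vacuous. Vertices not covered by a given matching $C$ are called \emph{free}.

\subsection{Frankl families}

If $s\ge2$, at least a third of the perfect matchings of $H_s$ avoid any given matching. This follows from the derangement numbers when $a=1$, and from the union bound when $a=2$.

\begin{lemma}\label{lem:frankl}
For $0\le k\le k_*$ put $\Phi(k)=n^ku_{m-k}/k!$.
\begin{enumerate}
\item $\Phi(k+1)/\Phi(k)\le 2n/((k+1)m)$ for $k<k_*$, and $\Phi(k)=O(U)$ for all $k$.
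\item A Frankl family of size at least $U/2$ has index $O(\sqrt n)$. If $t\le n/100$, a Frankl family of index $r$ has size at most $(6(t+2)/m)^ru_m\le10^{-r}u_m$, and so $U=u_m$.
\item There is an absolute constant $0<c_0\le1/4$ such that the following holds. If $\cF$ is a Frankl family with $|\cF|\ge U/2$ and $\sigma\notin\cF$, then at most $(1-c_0)|\cF|$ members of $\cF$ share $t$ or more edges with $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
A Frankl family of index $r$ has size between $\frac13\binom{t+2r}{r}u_{m-r}$ and $\binom{t+2r}{r}u_{m-r}\le\Phi(r)$.

(1) The ratio bound holds because $b_{m-k}\ge m/2$. Hence $\Phi$ is largest at some $k\le2n/m$. If $m\le n/2$, then for this $k$ we have $3U\ge(t/n)^k\Phi(k)\ge e^{-4}\Phi(k)$. If $m>n/2$, then $k\le3$ and $\Phi(k)=O(u_m)$.

(2) By (1), $\Phi(r)\ge U/2$ forces $r=O(n/m)$, and also $r\le m/2$. The second statement follows from $\binom{t+2r}r\le(e(t+2))^r$ and $u_{m-r}\le(2/m)^ru_m$.

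(3) Let $\cF=\cF(C)$ have index $r$, and put $M=C\setminus\sigma$, so that $|M|>r$. Choose an $r$-set $M'\subset C$, disjoint from $M$ if $|M|\le4r$. By (2), either $r=0$, or $t>n/100$ and $r=O(\sqrt n)$. So a proportion $\Omega(1)$ of all $r$-sets can be chosen.

Extend $C\setminus M'$ to a perfect matching $\tau$ that avoids $M'$ and avoids the edges of $\sigma$ between free vertices. These forbidden edges form a matching, so there are at least $u_{m-r}/3$ extensions. Each edge of $(\sigma\cap\tau)\setminus C$ meets an edge of $M\cap M'$. Therefore
\[
|\sigma\cap\tau|\le t+2r-|M\cup M'|+2|M\cap M'|<t.
\]
This gives $\Omega(|\cF|)$ distinct members $\tau$ of $\cF$.
\end{proof}

\subsection{Chance intersections}

Let $P$ be a Poisson variable with mean $1/a$. Then $\PP[P\ge1]=e^{-\gamma}$ and $\gamma<1$. Considering the waiting times of a Poisson process shows that $\PP[P\ge d]\le e^{-\gamma d}$.

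\begin{lemma}\label{lem:poisson}
For every $\eta>0$ there is $\xi>0$ such that the following holds for large $s$. Obtain $G$ from $H_s$ by deleting at most $\xi s$ edges at each vertex. Let $\sigma$ be a uniform perfect matching of $G$, and let $E$ be a matching in $G$.
\begin{enumerate}
\item Any $d\le s/2$ given edges lie in $\sigma$ with probability at most $(A/s)^d$, where $A$ is an absolute constant.
\item The law of $|\sigma\cap E|$ is within total variation distance $\eta$ of the Poisson law with mean $|E|/(as)$.
\item $\PP[|\sigma\cap E|\ge d]\le e^{-(\gamma-\eta)d}$ for all $d\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an edge $xy$ of $G$. In a perfect matching containing $xy$, choose two more edges $x_1y_1,x_2y_2$ and replace all three by $xy_1,x_1y_2,x_2y$. When $a=1$, the vertices $x,x_1,x_2$ are taken on the same side. This can be done inside $G$ in $(1+O(\xi+1/s))(as)^2$ ways. In a perfect matching avoiding $xy$, the vertices $y_1,x_2$ are determined, and the operation can be reversed in $(1+O(\xi+1/s))as$ ways. Thus $xy\in\sigma$ with probability $(1+O(\xi+1/s))/(as)$.

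Iterating gives (1). It also shows that each factorial moment of $|\sigma\cap E|$ approaches the Poisson moment as $\xi\to0$ and $s\to\infty$, which gives (2).

By (1), $\PP[|\sigma\cap E|\ge d]\le A^d/d!$ for $d\le s/2$. This proves (3) for all $d$ above some constant; for $s/2<d\le s$, use the bound at $\lfloor s/2\rfloor$. The remaining values of $d$ are covered by (2), applied with a smaller $\eta$.
\end{proof}

\begin{lemma}\label{lem:needs}
Put $\kappa=2e^2$. Fix $0<\gamma'<\gamma$ and let $m$ be large. Let $s\le2m$ and $s_0\in[m/2,m]$ be integers, and let $E_1,\dots,E_\ell$ be pairwise disjoint matchings in $H_s$, where $\ell\le m^{1/3}$. Let $d_1,\dots,d_\ell\ge0$ be integers with sum $D$. The number of perfect matchings of $H_s$ with at least $d_j$ edges in $E_j$ for every $j$ is at most
\[
u_{s_0}\,m^{s-s_0}\kappa^{|s-s_0|}\,e^{-\gamma'D}.
\]
\end{lemma}

\begin{proof}
We have $u_s\le u_{s_0}m^{s-s_0}(2e)^{|s-s_0|}$, so we may assume $1\le D\le s$. If $s<m/4$, then $e^{\gamma'D}\le e^{s_0-s}$ and we are done.

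Otherwise take a uniform $\sigma$ and reveal $\sigma\cap E_1,\sigma\cap E_2,\dots$ in turn. Fix $\gamma''\in(\gamma',\gamma)$. While fewer than $\lfloor s/2\rfloor$ edges have been revealed, Lemma~\ref{lem:poisson}(3) applies to the rest of $\sigma$, and step $j$ succeeds with conditional probability at most $e^{-\gamma''d_j}$. By Lemma~\ref{lem:poisson}(1), the probability of revealing $d=\lfloor s/2\rfloor$ edges is at most $(A\ell)^d/d!\le e^{-2s}$. Finally, $e^{-\gamma''D}+e^{-2s}\le e^{-\gamma'D}$ for large $s$.
\end{proof}

\begin{lemma}\label{lem:couple}
Fix $d\ge1$ and $0<\eta<\PP[P\ge d]$. Let $\sigma_1,\dots,\sigma_N$ be independent uniform perfect matchings of $H_n$, where $N=o(n)$. Join $i$ and $j$ if $|\sigma_i\cap\sigma_j|\ge d$. This graph can be coupled with the binomial random graph $G(N,\PP[P\ge d]-\eta)$ so as to contain it with high probability.
\end{lemma}

\begin{proof}
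Fix a small $\xi>0$. By Lemma~\ref{lem:poisson}(1), with high probability no $\sigma_i$ has $\xi n$ edges in the union of the others.

Given $\sigma_1,\dots,\sigma_{i-1}$, let $E_j$ be the set of edges of $\sigma_j$ that lie in no other of these matchings. Reveal $\sigma_i\cap E_1,\dots,\sigma_i\cap E_{i-1}$ in turn, and then the rest of $\sigma_i$. Unless a violation of the above event is already visible, at least $(1-3\xi)n$ edges of $E_j$ are still available at step $j$. By Lemma~\ref{lem:poisson}(2), $|\sigma_i\cap E_j|\ge d$ then has conditional probability at least $\PP[P\ge d]-\eta$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:sharp}}

In this section we assume Theorem~\ref{thm:structure}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $c=c_0/2$ and $\delta=\min(\varepsilon,c_0/10)$. We claim that, for large $K$, the following hold with high probability.
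\begin{enumerate}
\item[(a)] Every $t$-intersecting $\cI\subset\Omega_p$ with $|\cI|\ge\mu/2$ has $\out(\cI)\le\delta|\cI|$.
\item[(b)] Every Frankl family $\cF$ has $|\cF\cap\Omega_p|\le\max(p|\cF|,\mu/2)+\delta\mu$. Some Frankl family has $|\cF\cap\Omega_p|\ge(1-\delta)\mu$.
\item[(c)] If $\cF$ is a Frankl family with $|\cF|\ge U/2$ and $\sigma\in\Omega_p\setminus\cF$, then at most $(1-c_0+\delta)\mu$ members of $\cF\cap\Omega_p$ share $t$ or more edges with $\sigma$.
\end{enumerate}

Statement (a) follows from Theorem~\ref{thm:structure}.

For a fixed set of size at most $U$, the number of its members in $\Omega_p$ differs from its mean by more than $\delta\mu$ with probability at most $2e^{-\delta^2\mu/3}$. There are $n^{O(t)}$ $t$-stars, and if $t>n/100$ there are $n^{O(t)}$ Frankl families altogether. This proves (b), except for families of index $r\ge1$ when $t\le n/100$. There are at most $(2n^2)^{t+2r}$ of these. By Lemma~\ref{lem:frankl}(2), each has at least $\mu/2$ members in $\Omega_p$ with probability at most $(2e\cdot10^{-r})^{\mu/2}$. Summing over $r$ gives $o(1)$.

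In (c) there are $n^{O(t)}$ choices of $\cF$, and $p|\Omega|\le(2n)^t\mu$. The event $\sigma\in\Omega_p$ is independent of $\cF\cap\Omega_p$. By Lemma~\ref{lem:frankl}(3), the expected number of violations is at most $n^{O(t)}\mu e^{-\delta^2\mu/3}=o(1)$.

Now let $\cI\subset\Omega_p$ be $t$-intersecting with $|\cI|\ge(1-c)\mu$. By (a), some Frankl family $\cF$ contains more than $(1-c_0+\delta)\mu$ members of $\cI$. By (b), $|\cF|\ge U/2$, and then (c) gives $\cI\subset\cF$. This proves (1), and (2) follows from (1) and (b).
\end{proof}

\begin{proposition}\label{prop:opt}
For every $K$ there is $\varepsilon>0$ such that, if $n-t\ge4$ and $1\le\mu\le Kt\ln n$, then $\alpha_t(\Omega_p)\ge(1+\varepsilon)\mu$ with high probability.
\end{proposition}

\begin{proof}
We first find $n^{t/2}$ pairwise disjoint Frankl families of size $U$. If $t\le n/100$, fix $t$ vertices, on one side when $a=1$, and take the $t$-stars given by all ways of matching them to other vertices.

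Otherwise let $r=O(\sqrt n)$ be the optimal index, and consider the matchings $C$ of size $t+2r$ on a fixed set of $2(t+2r)$ vertices. If $\cF(C)$ meets $\cF(C')$, then $|C\setminus C'|\le2r$. So a greedy choice gives $t!\,n^{-O(\sqrt n)}\ge n^{t/2}$ disjoint families.

Since $U=\Omega(n^2)$, we have $p\le1/2$. By the standard lower bound for binomial tails, each of these families independently has at least $(1+\varepsilon)\mu$ members in $\Omega_p$ with probability at least $\exp(-O(1+\varepsilon^2\mu))$. This is at least $n^{-t/4}$ when $\varepsilon$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Here $U=u_m$, and there are $\Theta(n^{2t})$ $t$-stars $\cS_T=\{\sigma:T\subset\sigma\}$. For $y>\lambda>0$ put
\[
I(y,\lambda)=y\ln(y/\lambda)-y+\lambda .
\]
Suppose that $\mu=(\lambda+o(1))L$. The number $Z$ of members of $\Omega_p$ in a given $t$-star satisfies $\PP[Z\ge yL]=n^{-I(y,\lambda)+o(1)}$. Define $y(\lambda)>\lambda$ by $I(y(\lambda),\lambda)=2t$. This function is continuous and increasing, and $y(2z/\gamma)=2/\gamma$.

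\emph{The largest star.} We claim that with high probability
\begin{equation}\label{eq:star}
\max_T|\cS_T\cap\Omega_p|=(y(\lambda)+o(1))L.
\end{equation}
The upper bound is a union bound. For the lower bound let $k=\lceil yL\rceil$, where $\lambda<y<y(\lambda)$. There is a constant $B$ with $\PP[Z\ge j-1]\le B\,\PP[Z\ge j]$ for all $j\le k$. Two distinct stars share a binomial number $W$ of members of $\Omega_p$, with mean $O(L/n)$. So both have at least $k$ members with probability at most
\[
\PP[Z\ge k]^2\,\EE[B^{2W}]=(1+o(1))\PP[Z\ge k]^2.
\]
Chebyshev's inequality gives \eqref{eq:star}.

\emph{Above the threshold.} If $\mu/L$ exceeds a large constant, apply Theorem~\ref{thm:main} and Lemma~\ref{lem:frankl}(2). Passing to subsequences, we may therefore assume that $\mu/L\to\lambda>2z/\gamma$. We have $y(\lambda)-\lambda>1/\gamma$. Indeed, otherwise $\lambda\ge1/\gamma$, and
\[
2t=I(y(\lambda),\lambda)\le\frac{(y(\lambda)-\lambda)^2}{2\lambda}\le\frac1{2\gamma}<2.
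\]
So we can choose $y$ just below $y(\lambda)$, and $\gamma'$ just below $\gamma$, such that $y>2/\gamma$ and
\begin{equation}\label{eq:choice}
2t-I(y,\lambda)<(y-\lambda)\gamma'-1 .
\end{equation}
Both sides of \eqref{eq:choice} are positive. By \eqref{eq:star}, it suffices to show that with high probability every $t$-intersecting $\cI\subset\Omega_p$ with $|\cI|\ge yL$ lies in a $t$-star.

By Theorem~\ref{thm:structure}(1), all but $O(1)$ members of such an $\cI$ lie in a Frankl family. A Frankl family of index $r\ge1$ has size at most $(O(1)/n)^rU$, so a union bound shows that each of them has $O(1)$ members in $\Omega_p$. Hence all but $O(1)$ members of $\cI$ lie in some $\cS_T$.

Suppose that $\sigma\in\cI$ misses $d\ge1$ edges of $T$. Each member of $\cI\cap\cS_T$ contains at least $d$ edges of $\sigma\setminus T$. By Lemma~\ref{lem:poisson}(3), at most $e^{-\gamma'd}U$ members of $\cS_T$ do so. The expected number of pairs $(T,\sigma)$ with $\sigma\in\Omega_p$ and $|T\setminus\sigma|=d$ is at most $n^{2t+d+o(1)}$. Moreover,
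\[
I(y,\lambda e^{-\gamma'd})\ge I(y,\lambda)+(y-\lambda)\gamma'd .
\]
So such an $\cI$ exists with probability at most
\[
\sum_{d=1}^t n^{2t-I(y,\lambda)-d((y-\lambda)\gamma'-1)+o(1)},
\]
which is $o(1)$ by \eqref{eq:choice}.

\emph{Below the threshold.} We use the fact that, for fixed $q$, the clique number of $G(N,q)$ is $(2+o(1))\ln N/\ln(1/q)$ with high probability~\cite{BE}. By \eqref{eq:star} and monotonicity, there is $y<2/\gamma$ such that with high probability every $t$-star has fewer than $yL$ members in $\Omega_p$. Fix a small $\eta>0$.

If $\mu\ge n^{-\eta}$, then with high probability a fixed $(t-1)$-star contains at least $N=\lfloor n^{1-2\eta}\rfloor$ members of $\Omega_p$. A random $N$ of them can be coupled with independent uniform members of that star. Apply Lemma~\ref{lem:couple} in $H_{n-t+1}$, with $d=1$. For small $\eta$ it gives a $t$-intersecting subfamily of size greater than $yL$.

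If $\mu<n^{-\eta}$, a union bound shows that every $t$-star has $O(1)$ members in $\Omega_p$. Since $p|\Omega|\to\infty$, Lemma~\ref{lem:couple} with $d=t$ gives $\alpha_t(\Omega_p)\to\infty$ in probability.

In both cases $\Omega_p$ is not $t$-EKR with high probability.
\end{proof}

\section{Proof of Theorem~\ref{thm:structure}(1)}

Let $\cI$ be $t$-intersecting, and let $C$ be the set of edges that lie in more than half of its members. Then $C$ is a matching, and
\begin{equation}\label{eq:close}
|\sigma\setminus C|\le2m\qquad\text{for all }\sigma\in\cI .
\end{equation}
Indeed, each edge of $\sigma\setminus C$ is absent from at least half of the members $\tau$ of $\cI$, while $|\sigma\setminus\tau|\le m$.

For the rest of this section assume $m\ge n^{0.4995}$. Given any matching $C$ and a tuple $(\sigma_1,\dots,\sigma_\ell)\in\Omega^\ell$, define
\[
J_e=\{i:\ e\in\sigma_i\,\triangle\,C\}
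\]
for each edge $e$. The tuple is \emph{balanced} if $|J_e|\le0.55\ell$ for all $e$ and $|\sigma_i\setminus C|\le2m$ for all $i$. Put $\beta=4$ if $t\le n/2$, and $\beta=0$ otherwise.

\begin{lemma}\label{lem:block}
There are absolute constants $K_1>2$ and $K,c_1>0$ such that the following holds. Let $K_1L\le\ell\le3L^2$, and let $C$ be a matching with $t+r$ edges, where $r$ may be negative. For any $k_1,\dots,k_\ell$, the number of balanced $t$-intersecting tuples with $|C\setminus\sigma_i|=k_i$ for all $i$ is at most
\[
\prod_{i=1}^\ell\Bigl(KU\,e^{-\beta|r|}\,n^{-c_1|2k_i-r|}\Bigr).
\]
For fixed $t$, we may take $K_1$ to be any constant greater than $2/\gamma$, with $c_1$ depending on $K_1$.
\end{lemma}

\begin{proof}
Put $x_i=2k_i-r$. We have $|\sigma_i\setminus C|=m+x_i-k_i$, and $k_i\le2m$. Since
\[
|\sigma_i\cap\sigma_j|=t+r-k_i-k_j+|\{e:\ i,j\in J_e\}|,
\]
the intersection condition reads
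\begin{equation}\label{eq:need}
|\{e:\ i,j\in J_e\}|\ge\frac{x_i+x_j}2\qquad(i\ne j).
\end{equation}

In general we take $\gamma'=\gamma/2$ and $\varepsilon=1/20$. For fixed $t$ we instead choose $\gamma'<\gamma$ and $0<\varepsilon\le1/20$ with $2(1+\varepsilon)/K_1<\gamma'$. Put
\[
\theta=\frac{2(1+\varepsilon)\ln m}{\ell-1}.
\]

We extend $\Phi$ to all $k\ge0$ by setting
\[
\Phi(k)=\frac{n^k}{k!}\,u_{m-\min(k,k_*)}\,(\kappa/m)^{(k-k_*)_+}.
\]
Then $\Phi(k+1)/\Phi(k)\le\kappa n/((k+1)m)$ for every $k$. Put $B=\max(1,2\kappa n/m^2)$ and $k^\circ=2\lceil e^{18}\kappa n/m\rceil$. The ratio is at most $B$ for $k\ge k_*$, and at most $e^{-18}$ for $k\ge k^\circ/2$. Together with Lemma~\ref{lem:frankl}(1), this gives
\begin{equation}\label{eq:Phi}
\Phi(k)\le O(U)\,B^{(k-k_*)_+}\cdot\begin{cases}1&\text{if }k<k^\circ,\\ e^{-9k}&\text{if }k\ge k^\circ.\end{cases}
\end{equation}

Call an edge $e$ \emph{crowded} if $|J_e|\ge3$. We choose the tuple in four steps.

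\emph{Step 1.} For each $J\subset[\ell]$ with $3\le|J|\le0.55\ell$, choose the number $\nu_J$ of edges $e\in C$ with $J_e=J$, and the number $\nu_J'$ of edges $e\notin C$ with $J_e=J$. Put
\[
g_i=\sum_{J\ni i}\nu_J,\qquad h_i=\sum_{J\ni i}\nu'_J,\qquad k_i'=k_i-g_i,
\]
\[
d_{ij}=\Bigl(k_i+k_j-r-\sum_{J\ni i,j}(\nu_J+\nu_J')\Bigr)_+.
\]
Then choose the crowded edges of $C$, in at most $\prod_Jn^{\nu_J}/\nu_J!$ ways.

\emph{Step 2.} Choose the set $M_i$ of the $k_i'$ uncrowded edges of $C\setminus\sigma_i$, for each $i$. No edge lies in three of these sets. Put $w_{ij}=|M_i\cap M_j|$.

\emph{Step 3.} Choose the crowded edges outside $C$. If $i\in J_e$, both ends of such an edge $e$ are among the at most $4m$ vertices not covered by $C\cap\sigma_i$. So there are at most $\prod_J(8m^2)^{\nu_J'}/\nu_J'!$ choices.

\emph{Step 4.} Complete $\sigma_1,\dots,\sigma_\ell$ in turn. The matching $\sigma_i$ still needs $s=m+x_i-k_i-h_i$ edges. For $j<i$, let $E_j$ consist of the uncrowded edges of $\sigma_j\setminus C$ that lie in no other earlier matching. By \eqref{eq:need}, $\sigma_i$ contains at least $(d_{ij}-w_{ij})_+$ edges of $E_j$.

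Apply Lemma~\ref{lem:needs} with $s_0=m-\min(k_i',k_*)$. Then
\[
s-s_0=x_i-g_i-h_i-(k_i'-k_*)_+ .
\]
So the number of choices of $\sigma_i$ is at most
\begin{equation}\label{eq:step4}
\frac{k_i'!}{n^{k_i'}}\,\Phi(k_i')\,m^{x_i}\kappa^{|x_i|}(\kappa/m)^{g_i+h_i}\prod_{j<i}e^{-\gamma'(d_{ij}-w_{ij})_+}.
\end{equation}

We now sum over Step 2. Call $i$ \emph{large} if $k_i'\ge k^\circ$, and \emph{small} otherwise. We claim that, for a suitable $K_1$,
\begin{equation}\label{eq:step2}
\sum_{M_1,\dots,M_\ell}\ \prod_{j<i}e^{-\gamma'(d_{ij}-w_{ij})_+}\le\prod_i\frac{n^{k_i'}}{k_i'!}\prod_{i\text{ large}}e^{k_i'}\prod_{j<i}e^{-\theta d_{ij}}.
\end{equation}
To see this, embed $C$ in a set of size $n$, and choose the $M_i$ as independent uniform subsets of it. For each small $i$ in turn, and each small $j<i$ in turn, reveal the intersection of $M_i$ with the part of $M_j$ lying in no other earlier small set. Let $w$ be the size of this intersection. It equals $w_{ij}$ whenever no edge lies in three of the sets.

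Small sets have size at most $\tilde k=\min(k^\circ,2m)$, and $\rho=\tilde k^2/n=O(1)$. At each step the unrevealed part of $M_i$ is uniform in a set of size at least $n/2$. So $w$ is conditionally hypergeometric, with $\EE[e^w]\le e^{4\rho}$ and $\PP[w=0]\ge e^{-3\rho}$. For $d\ge1$ it follows that
\[
\EE\bigl[e^{-\gamma'(d-w)_+}\bigr]\le\min\bigl\{e^{4\rho-\gamma'd},\ 1-e^{-3\rho}(1-e^{-\gamma'})\bigr\}\le e^{-\gamma^*d},
\]
for an absolute constant $0<\gamma^*\le\gamma'$. Taking $K_1=3/\gamma^*$ ensures that $\theta\le\gamma^*$. For fixed $t$ we have $\rho=o(1)$, so we can take $\gamma^*=\gamma'-4\rho$, and again $\theta\le\gamma^*$. This handles pairs of small indices.

For the other pairs use $e^{-\gamma'(d-w)_+}\le e^{-\theta d+w}$ and $\sum_jw_{ij}\le k_i'$. This proves \eqref{eq:step2}.

Since $r\le m$, we have $(k_i'-k_*)_+\le|x_i|$. Also $|r|\le|x_i|+2k_i'+2g_i$, and $k^\circ=O(1)$ when $\beta\ne0$. By \eqref{eq:Phi}, the quantity $\Phi(k_i')$, multiplied by $e^{k_i'}$ if $i$ is large, is therefore at most
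\[
O(U)\,B^{|x_i|}e^{-2\beta k_i'}\le O(U)\,e^{-\beta|r|}(e^4B)^{|x_i|}e^{8g_i}.
\]
Moreover,
\[
\sum_{j<i}d_{ij}\ge\sum_{j<i}\Bigl(\frac{x_i+x_j}2\Bigr)_+-\sum_J\binom{|J|}2(\nu_J+\nu_J').
\]
Combine these bounds with \eqref{eq:step4} and \eqref{eq:step2}, and sum over all $\nu_J,\nu_J'$. The number of tuples is at most
\begin{equation}\label{eq:total}
e^{\Sigma}\,\exp\Bigl(-\theta\sum_{j<i}\Bigl(\frac{x_i+x_j}2\Bigr)_+\Bigr)\prod_i\Bigl(O(U)\,e^{-\beta|r|}\,m^{x_i}(e^4\kappa B)^{|x_i|}\Bigr),
\end{equation}
where
\[
\Sigma=\sum_{3\le|J|\le0.55\ell}(n+8m^2)\,(e^8\kappa/m)^{|J|}\,e^{\theta\binom{|J|}2}.
\]

We have $n\le m^{2.01}$, so each term with $|J|\le20$ is $O(m^{-0.99})$. For $|J|>20$, the condition $|J|\le0.55\ell$ gives $e^{\theta\binom{|J|}2}\le m^{0.6|J|}$, so the term is at most $m^{-0.2|J|}$. There are at most $(3L^2)^j$ sets $J$ of size $j$. Hence $\Sigma=o(1)$.

It remains to compare $m^{\sum x_i}$ with the exponential in \eqref{eq:total}. Since $x-(1+\varepsilon)x_+\le-\varepsilon|x|$, their product is at most $m^{-\varepsilon Q}$, where
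\[
Q=\frac1{\ell-1}\sum_{j<i}|x_i+x_j|.
\]
To bound $Q$, we may assume by symmetry that the number $q$ of indices with $x_i\ge0$ is at least $\ell/2$. Let $S_+$ and $S_-$ be the sums of $|x_i|$ over these indices and over the others. Pairs within the first group contribute $(q-1)S_+$ to the sum, and pairs between the groups contribute at least $qS_--qS_+$. Thus twice the sum is at least $(q-2)(S_++S_-)$, and $Q\ge\frac15\sum_i|x_i|$.

In general $m^{\varepsilon/5}\ge n^{0.004}$ and $B=O(n^{0.001})$. For fixed $t$ we have $B=1$. In both cases \eqref{eq:total} gives the lemma.
\end{proof}

\begin{proposition}\label{prop:count}
With $K_1$ and $c_1$ as in Lemma~\ref{lem:block}, there is a constant $K'$ such that, for every $\ell\ge K_1L$,
\[
\sum_{\cI}n^{c_1\out(\cI)/2}\le n^{K't}\,\frac{(K'U)^\ell}{\ell!},
\]
where the sum is over all $t$-intersecting families $\cI\subset\Omega$ of size $\ell$.
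\end{proposition}

\begin{proof}
Fix the matching $C$ of edges lying in more than half of the members of $\cI$, and write $|C|=t+r$. Call $\sigma\in\cI$ \emph{exceptional} if $2|C\setminus\sigma|\ne r$. If some member is not exceptional, then $r$ is even and nonnegative, and all such members lie in $\cF(C)$. So $\out(\cI)$ is at most the number of exceptional members.

Give each exceptional member weight $n^{c_1/2}$ and each other member weight $1$. Give a tuple the product of the weights of its entries. Summing Lemma~\ref{lem:block} over the $k_i$ shows that the balanced $t$-intersecting tuples of length $\ell'\in[K_1L,3L^2]$ have total weight at most $(2KUe^{-\beta|r|})^{\ell'}$.

If $\ell\le3L^2$, every ordering of $\cI$ is balanced, by \eqref{eq:close}. Otherwise split the $\ell$ positions into blocks with sizes in $[L^2,3L^2]$, and order $\cI$ at random. Each edge lies in $\sigma\triangle C$ for at most half of the members $\sigma$. By Hoeffding's inequality, a given block is unbalanced with probability at most $2n^2e^{-0.005L^2}\le n^{-10}$.

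By Markov's inequality, at least $\ell!/2$ orderings have at most $2n^{-10}\ell$ positions in unbalanced blocks. There are at most $2^\ell$ choices for the set of unbalanced blocks. Filling their positions arbitrarily contributes weight at most $(|\Omega|n^{c_1})^{2n^{-10}\ell}=e^{o(\ell)}$.

In either case, the families with the given $C$ contribute at most
\[
(O(U))^\ell\,e^{-\beta|r|\ell/2}/\ell!.
\]
If $t>n/2$, there are $n^{O(t)}$ choices of $C$. Otherwise $\beta=4$ and $\ell\ge2L$, so the sum over $C$ contributes a factor at most $\sum_r(2n^2)^{t+r}n^{-4|r|}=n^{O(t)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}(1)]
Sum $n^{c_1\out(\cI)/2}$ over all $t$-intersecting $\cI\subset\Omega_p$ with $|\cI|\ge K_1L$. By Proposition~\ref{prop:count}, the expectation of this sum is at most $n^{K't}e^{K'\mu}$. So with probability at least $1-1/n$, every term is at most $n^{K't+1}e^{K'\mu}$. Taking logarithms gives the result.
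\end{proof}

\section{Proof of Theorem~\ref{thm:structure}(2)}

Now assume $3\le m\le n^{0.4995}$. In this range, omitting an edge of $C$ gains much more than leaving a pair of vertices free. We show that the relevant Frankl families have the largest possible index $k_*$. Put
\[
\iota=m-2k_*\in\{0,1\},\qquad\eta=1/\ln L,\qquad\Lambda=1/(4000\eta).
\]
Note that $\Lambda\to\infty$ and $\eta L\to\infty$.

A \emph{profile} consists of the following data:
\begin{itemize}
\item a matching $C$, with $n-f$ edges, say;
\item an edge $\pi(v)$ at each of the $2f$ free vertices $v$;
\item multiples $w_e$ of $1/n$, for $e\in C$, with $0\le w_e\le2\eta$ and $\sum_e w_e\le3m$.
\end{itemize}
There are $n^{O(n)}$ profiles. Given a profile and $\sigma\in\Omega$, define
\[
M(\sigma)=C\setminus\sigma,\qquad k(\sigma)=|M(\sigma)|,\qquad x(\sigma)=k(\sigma)-k_*,
\]
\[
w(\sigma)=\sum_{e\in M(\sigma)}w_e,\qquad h(\sigma)=\tfrac12\,|\{v\text{ free}:\ \pi(v)\notin\sigma\}| .
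\]
Call $\sigma$ \emph{admissible} if $k(\sigma),h(\sigma)\le2m$.

\begin{lemma}\label{lem:psi}
There is an absolute constant $K$ such that, for every profile, the function
\[
\psi=(x-\Lambda w)L+(h-\iota)\ln m+K(|x|+f+1)
\]
satisfies $\sum_{\sigma\text{ admissible}}e^{-\psi(\sigma)}\le U$.
\end{lemma}

\begin{proof}
By convexity, $n^{\Lambda w_e}\le1+w_en^{0.0005}/(2\eta)$. Since $m^2\le n^{0.999}$, for $k\le2m$ we get
\[
\sum_{M\subset C,\ |M|=k}n^{\Lambda\sum_{e\in M}w_e}\le\frac1{k!}\Bigl(n+\frac{3m\,n^{0.0005}}{2\eta}\Bigr)^k\le\frac{2n^k}{k!}.
\]

Given $M(\sigma)$, there are at most $4^f$ choices for the set of free vertices $v$ with $\pi(v)\notin\sigma$. After this choice, at most $2k+2h$ vertices remain to be matched. They can be matched in at most $u_k(8m)^h\le8^fu_km^h$ ways.

Finally, $1\le b_j/j\le2$ for all $j$, and $u_{k_*+\iota}\ge(m/2)^\iota u_{k_*}$. By Lemma~\ref{lem:frankl}(1),
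\[
\frac{n^ku_k}{k!}\le2^{|x|}n^x\,\frac{n^{k_*}u_{k_*}}{k_*!}\le2^{|x|}n^xm^{-\iota}\,O(U).
\]
Multiplying these bounds and summing over $k$ proves the lemma for large $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}(2)]
For a fixed profile, sum $\prod_{\sigma\in\cI}e^{-\psi(\sigma)}$ over all sets $\cI$ of admissible members of $\Omega_p$. By Lemma~\ref{lem:psi}, the expectation of this sum is at most $e^\mu$. So with high probability,
\begin{equation}\label{eq:event}
\sum_{\sigma\in\cI}\psi(\sigma)\ge-\mu-O(nL)
\end{equation}
for every profile and every such $\cI$. We assume this from now on.

Let $\cI\subset\Omega_p$ be $t$-intersecting with $|\cI|\ge\mu/2$. Let $y(e)$ be the proportion of its members that contain $e$. We use bars for averages over $\cI$.

Define a profile as follows. Let $C=\{e:\ y(e)\ge1-\eta\}$. Let $\pi(v)$ be an edge at $v$ with largest $y$. Let $w_e$ be $1-y(e)$, rounded up to a multiple of $1/n$.

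Let $C_0=\{e:\ y(e)>1/2\}$. For $\sigma\in\cI$ we have $k(\sigma)\le|C_0\setminus\sigma|\le|\sigma\setminus C_0|$. If $\pi(v)\notin\sigma$, then the edge of $\sigma$ at $v$ is outside $C_0$, so $h(\sigma)\le|\sigma\setminus C_0|$. By \eqref{eq:close}, applied to $C_0$, every member of $\cI$ is admissible. Also $\sum_ew_e\le\bar k+1\le3m$, so we have indeed defined a profile.

By the definition of $C$ we have $\bar h\ge\eta f$. Put $\rho=\ln m/L\le0.4995$. Dividing \eqref{eq:event} by $|\cI|L$ and using $\mu\ge nL$ gives
\begin{equation}\label{eq:entropy}
\bar x-\Lambda\bar w+\rho(\bar h-\iota)\ge-o(1)\bigl(1+\overline{|x|}+\bar h\bigr).
\end{equation}

Let $Z(\sigma)$ be the set of edges of $\sigma$ with both ends free. An edge of $(\sigma\cap\tau)\setminus C$ either has both ends free or meets an edge of $M(\sigma)\cap M(\tau)$. So for all $\sigma,\tau\in\cI$, the condition $|\sigma\cap\tau|\ge n-m$ gives
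\begin{equation}\label{eq:pair}
x(\sigma)+x(\tau)+f-|Z(\sigma)\cap Z(\tau)|\le\iota+3|M(\sigma)\cap M(\tau)|.
\end{equation}
Average over $\tau$. The mean of $|M(\sigma)\cap M(\tau)|$ is at most $w(\sigma)$. The mean of $|Z(\sigma)\cap Z(\tau)|$ is at most $\frac12\sum_vy(\pi(v))=f-\bar h$. Hence
\begin{equation}\label{eq:point}
x(\sigma)+\bar x+\bar h\le\iota+3w(\sigma)\qquad(\sigma\in\cI).
\end{equation}
Let $\varphi$ be the proportion of members with $x\ge1$. From \eqref{eq:point} we obtain
\begin{equation}\label{eq:avg}
\bar h-\iota\le3\bar w-2\bar x,\qquad\overline{x_+}\le\varphi(1+|\bar x|)+3\bar w.
\end{equation}
In particular, $\overline{|x|}+\bar h=O(1+|\bar x|+\bar w)$. Substituting into \eqref{eq:entropy},
\[
(1-2\rho)\bar x\ge(\Lambda-2)\bar w-o(1)(1+|\bar x|+\bar w).
\]
Since $1-2\rho\ge0.001$, this gives $\bar x\ge-o(1)$. Also $\bar x\le(1+3\bar w)/2$ by \eqref{eq:avg}. As $\Lambda\to\infty$, it follows that $\bar w=o(1)$ and $\bar x=O(1)$.

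By \eqref{eq:pair}, two members with $x\ge1$ have $M(\sigma)\cap M(\tau)\ne\emptyset$. So $\varphi^2\le\bar w=o(1)$. Then \eqref{eq:avg} gives $\overline{x_+}=o(1)$, and hence $\overline{|x|}=o(1)$.

Call a pair $(\sigma,\tau)\in\cI^2$ \emph{good} if $x(\sigma)=x(\tau)=0$ and $M(\sigma)\cap M(\tau)=\emptyset$. We have shown that all but an $o(1)$ proportion of pairs are good. So almost every $\sigma\in\cI$ is \emph{typical}, meaning that it forms a good pair with almost every $\tau\in\cI$. By \eqref{eq:pair}, a good pair has $|Z(\sigma)\cap Z(\tau)|\ge f-\iota$.

We now find a matching $C'$ with $n-\iota=t+2k_*$ edges such that almost every member of $\cI$ misses at most $k_*$ of them. There are three cases.
\begin{itemize}
\item If $f=0$ and $\iota=1$, delete any edge from $C$.
\item If some typical $\sigma$ has $|Z(\sigma)|=f-\iota$, then almost every member contains $Z(\sigma)$. Take $C'=C\cup Z(\sigma)$.
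\item Otherwise $\iota=1$, $f\ge1$, and $Z(\sigma)$ is a perfect matching of the free vertices for every typical $\sigma$. Two distinct such matchings share at most $f-2$ edges, so almost all members have the same set $Z$. Add any $f-1$ of its edges to $C$.
\end{itemize}
In each case almost every member of $\cI$ lies in $\cF(C')$. All the estimates are uniform in $\cI$, so $\out(\cI)\le\delta|\cI|$ for large $n$.
\end{proof}

\end{document}
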